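\documentclass[11pt,letterpaper]{amsart}

\usepackage[letterpaper,margin=3.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\ulambda}{\underline{\lambda}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GammaL}{\Gamma L}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Transitivity on flags by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ernst and Schmidt showed that a subset of $\GL(n,q)$ that is transitive on flags of one type is transitive on flags of every type dominating it. We prove this theorem by a double count, without characters or association schemes. The two elementary lemmas behind the count also give a short proof of their more general theorem, which characterises transitivity on flags with bases in terms of the dual distribution. This proof needs neither the Littlewood--Richardson rule nor Young's rule.
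\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a finite set $\Omega$. A subset $Y$ of $G$ is called \emph{transitive} on~$\Omega$ if the number of $y\in Y$ with $yu=v$ is the same for all $u,v\in\Omega$. Livingstone and Wagner~\cite{LivWag} showed that, for $1\le t\le n/2$, a subgroup of $\Sym(n)$ that is transitive on $t$-subsets is transitive on $(t-1)$-subsets. The linear version, in which a \emph{$t$-space} is a subspace of dimension $t$, appears in work of Perin.

\begin{theorem}[\cite{Per}]
\label{thm:Perin}
For $1\le t\le n/2$, every subgroup of $\GL(n,q)$ that is transitive on the $t$-spaces of $\FF_q^n$ is transitive on the $(t-1)$-spaces of $\FF_q^n$.
\end{theorem}

Martin and Sagan~\cite{MarSag} extended the Livingstone--Wagner theorem to subsets of $\Sym(n)$ acting on ordered set partitions, and Ernst and Schmidt~\cite{ErnSch} found the corresponding extension of Theorem~\ref{thm:Perin}. To state it, we need some notation. A \emph{composition} of $n$ is a sequence $\rho=(\rho_1,\dots,\rho_k)$ of nonnegative integers, its \emph{parts}, whose sum $\abs{\rho}$ is $n$. Trailing zeros may be added or dropped. A nonincreasing composition is a \emph{partition}, and sorting $\rho$ gives a partition $\tilde\rho$. For compositions $\sigma$ and~$\tau$, possibly with different sums, we write $\sigma\unlhd\tau$ if
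\[
\sigma_1+\cdots+\sigma_j\le\tau_1+\cdots+\tau_j\quad\text{for all $j$}.
\]
A \emph{$\rho$-flag} is a chain $\{0\}=V_0\le V_1\le\cdots\le V_k=\FF_q^n$ with $\dim(V_i/V_{i-1})=\rho_i$ for all $i$.

\begin{theorem}[{\cite[Theorem~1.4]{ErnSch}}]
\label{thm:main}
Let $\sigma$ and $\tau$ be compositions of $n$ with $\tilde\sigma\unlhd\tilde\tau$. If a subset $Y$ of $\GL(n,q)$ is transitive on $\sigma$-flags, then it is transitive on $\tau$-flags.
\end{theorem}

In~\cite{ErnSch} this is deduced from a characterisation of transitive sets as Delsarte designs, which also covers flags carrying bases of some of their quotients (Theorem~\ref{thm:designs} below). That proof, the only one we know of, starts from Green's classification of the irreducible characters of $\GL(n,q)$. It decomposes a permutation character by the Littlewood--Richardson rule and Young's rule, uses nonvanishing results for the coefficients in both rules, and then computes the column space of an incidence matrix by means of an association scheme.

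We give simpler proofs of both theorems in full generality. Our proof of Theorem~\ref{thm:main} uses none of the tools just listed. It changes one subspace of a flag at a time, and a single double count handles both the reordering of parts and the dominance order. The statement of Theorem~\ref{thm:designs} involves Green's characters, so there we have to quote how they are constructed and labelled. However, no multiplicity has to be computed. By its construction, each irreducible character occurs in the action on flags of its own type, and an elementary inequality carries it to all other types in which it occurs.

The ingredients are classical, and we claim only their combination. Lemma~\ref{lem:transfers} goes back to Muirhead~\cite{Mui}. Lemma~\ref{lem:incidence} is due to Kantor~\cite{Kan}, and averaging over a stabiliser is a known way to prove it (see also~\cite{PenSic} for another proof). Double counting against an inclusion matrix of full rank is familiar from the theory of perpendicular arrays~\cite{KKRS}. For ordinary flags, Lemma~\ref{lem:monotone} is the $q$-analog of the theorem of Snapper, Liebler--Vitale, and Lam on permutation characters of $\Sym(n)$, where the reduction to two parts is standard; see Hazewinkel and Vorst~\cite{HazVor} for an elementary proof. All our lemmas are proved below.

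Section~\ref{sec:flags} contains the entire proof of Theorem~\ref{thm:main}. In Section~\ref{sec:characters} we collect the background on characters, and in Section~\ref{sec:designs} we state and prove the characterisation of transitive sets as designs.

\section{Transitivity on flags}
\label{sec:flags}

We begin with the two lemmas.

\begin{lemma}
\label{lem:transfers}
Let $\sigma$ be a partition of $n$ and let $\tau$ be a composition of $n$ with $\sigma\unlhd\tau$. Then $\tau$ can be turned into $\sigma$ by repeatedly moving a unit from a part to a smaller, possibly zero, part.
\end{lemma}
\begin{proof}
If $\tau\ne\sigma$, let $j$ be the least index with $\tau_j<\sigma_j$. Since $\sigma\unlhd\tau$, some $i<j$ satisfies $\tau_i>\sigma_i$, and then $\tau_i>\sigma_i\ge\sigma_j>\tau_j$. Move a unit from $\tau_i$ to $\tau_j$. We still have $\tau_k\ge\sigma_k$ for $k<j$, and the partial sums from the $j$-th onwards are unchanged. Hence $\sigma\unlhd\tau$ still holds, while $\sum_k\abs{\tau_k-\sigma_k}$ has decreased.
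\end{proof}

For subspaces $A$ and $C$, we write $A\sim C$ if one contains the other. We say that $c$ lies \emph{between} $a$ and $b$ if $a\le c\le b$ or $b\le c\le a$.

\begin{lemma}
\label{lem:incidence}
Let $W$ be a vector space of dimension $a+b$ over $\FF_q$ and let $c$ lie between~$a$ and $b$. If a complex function $w$ on the $a$-spaces of $W$ satisfies $\sum_{A\sim C}w(A)=0$ for every $c$-space $C$ of $W$, then $w=0$.
\end{lemma}
\begin{proof}
Passing to annihilators in the dual space if necessary, we may assume that $a\le c\le b$. Suppose that $w(B)\ne0$. After averaging $w$ over the stabiliser of $B$ in $\GL(W)$, we may assume that $w(A)$ depends only on $\dim(A\cap B)$. Choose $A$ with $w(A)\ne0$ such that this dimension is least. Since $A+B$ has codimension at least $b-a\ge c-a$, there is a $(c-a)$-space $D$ meeting it trivially. The $c$-space $C=A\oplus D$ satisfies $C\cap B=A\cap B$. By the choice of $A$, the value of $w$ on each $a$-space of $C$ is therefore $0$ or $w(A)$. As $A$ is one of these spaces, the values cannot sum to zero.
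\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \emph{step} replaces two adjacent parts $(a,b)$ of a composition by $(c,a+b-c)$, where $c$ lies between $a$ and $b$. Steps with $c=b$ let us reorder the parts at will, and steps with $c=a-1\ge b$ then let us move a unit from any part to a smaller one. By Lemma~\ref{lem:transfers}, a sequence of steps leads from $\tau$ to $\sigma$. So we may assume that a single step does, applied to $(\tau_i,\tau_{i+1})=(a,b)$.

Let $r$ be the number of elements of $Y$ taking a given $\sigma$-flag to a given $\sigma$-flag. In a space of dimension $a+b$, let $s$ be the number of $c$-spaces related by $\sim$ to a given $a$-space, and let $t>0$ be the number of $a$-spaces related by $\sim$ to a given $c$-space.

Fix $\tau$-flags $(V_j)$ and $(V'_j)$, and let $Z$ be the set of $y\in Y$ with $yV_j=V'_j$ for all $j\ne i$. Each element of $Z$ induces an isomorphism from $W=V_{i+1}/V_{i-1}$ to $W'=V'_{i+1}/V'_{i-1}$. A $c$-space of $W$ completes $(V_j)_{j\ne i}$ to a $\sigma$-flag, and likewise for $W'$. Hence exactly $r$ elements of $Z$ take a given $c$-space of $W$ to a given $c$-space of $W'$.

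Put $A=V_i/V_{i-1}$ and, for each $a$-space $A'$ of $W'$, let $N(A')$ be the number of $y\in Z$ with $yA=A'$. For every $c$-space $C'$ of $W'$ we have
\[
\sum_{A'\sim C'}N(A')=\abs{\{y\in Z:A\sim y^{-1}C'\}}=rs,
\]
because there are $s$ choices for $y^{-1}C'$, each arising from $r$ elements $y$. Lemma~\ref{lem:incidence}, applied to $N-rs/t$, shows that $N$ is constant with value $rs/t$. Taking $A'=V'_i/V'_{i-1}$, we see that exactly $rs/t$ elements of $Y$ take $(V_j)$ to $(V'_j)$. This number does not depend on the two flags.
\end{proof}

\begin{remark}
We have used only that the elements of $Y$ permute the subspaces and preserve dimension and inclusion. Hence Theorem~\ref{thm:main} also holds for subsets of $\GammaL(n,q)$. With subsets in place of subspaces and complements in place of annihilators, the same argument proves the theorem of Martin and Sagan.
\end{remark}

\section{Characters}
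\label{sec:characters}

This section provides the language for Theorem~\ref{thm:designs}. The standard material in the first two subsections can be found in~\cite[Ch.~IV]{Mac} and~\cite{Jam}; see also the summary in~\cite[\S~3]{LewReiSta}.

\subsection{Products of characters}

For characters $\phi$ of $\GL(a,q)$ and $\psi$ of $\GL(b,q)$, let $\phi\psi$ be the character of $\GL(a+b,q)$ induced from the character
\[
\begin{bmatrix}A&*\\0&B\end{bmatrix}\mapsto\phi(A)\psi(B)
\]
of the block triangular subgroup. All products of characters below are of this kind. The product is distributive, associative, and commutative. (Commutativity holds because reflection in the antidiagonal preserves every conjugacy class and interchanges the two blocks.) We write $\phi\le\psi$ if $\psi-\phi$ is a character or zero. Since products of characters are characters, such inequalities can be multiplied.

Let $h_m$ be the trivial character and $R_m$ the regular character of $\GL(m,q)$, with the conventions $h_0=R_0=1$ and $h_m=0$ for $m<0$. For a partition $\lambda$, put $h_\lambda=\prod_ih_{\lambda_i}$ and $R_\lambda=\prod_iR_{\lambda_i}$.

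\subsection{Green's labelling}

Let $\Phi$ consist of the monic irreducible polynomials in $\FF_q[X]$ other than $X$, and abbreviate $X-1$ to $1$. Let $\Lambda_n$ be the set of functions $\ulambda$ from $\Phi$ to partitions with $\sum_f\abs{\ulambda(f)}\deg f=n$. Green~\cite{Gre} attaches to each $f\in\Phi$ an irreducible (cuspidal) character $\gamma_f$ of $\GL(\deg f,q)$, with $\gamma_1=h_1$. The irreducible characters are then labelled as follows, in the convention of~\cite{ErnSch} and~\cite{Jam}.
\begin{enumerate}
\item[(G1)] The irreducible constituents of $\gamma_f^m$ are labelled $\chi^{f\mapsto\lambda}$, where $\lambda$ runs through the partitions of $m$.
\item[(G2)] For $f=1$, the labels are fixed by Steinberg's formula $\chi^{1\mapsto\lambda}=\det(h_{\lambda_i-i+j})_{i,j}$, see~\cite{Ste}. For other $f$, their assignment will not matter.
\item[(G3)] The products $\chi^{\ulambda}=\prod_f\chi^{f\mapsto\ulambda(f)}$ with $\ulambda\in\Lambda_n$ are the irreducible characters of $\GL(n,q)$, each listed once.
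\end{enumerate}
The diagonal term of the determinant in (G2) is $h_\lambda$. Every other nonzero term is $\pm h_\mu$ with $\mu\rhd\lambda$. Indeed, for a permutation $\pi$ other than the identity, the sums $\sum_{i\le k}(\pi(i)-i)$ are nonnegative and not all zero, and sorting a composition cannot decrease its partial sums. Inverting this unitriangular system gives
\begin{equation}
\label{eqn:triangular}
h_\lambda=\chi^{1\mapsto\lambda}+\sum_{\mu\rhd\lambda,\ \abs{\mu}=\abs{\lambda}}k_{\mu\lambda}\,\chi^{1\mapsto\mu}
\end{equation}
for some integers $k_{\mu\lambda}$. We shall not need to know their values, or which of them vanish.

\subsection{The dual distribution}

Let $Y$ be a nonempty subset of $\GL(n,q)$ and, for a character $\chi$, put
\[
S(\chi)=\sum_{x,y\in Y}\chi(x^{-1}y).
\]
The \emph{dual distribution} of $Y$ consists of the numbers $a'_{\ulambda}=\deg(\chi^{\ulambda})\,S(\chi^{\ulambda})/\abs{Y}$ with $\ulambda\in\Lambda_n$. The following criterion is known for all finite groups~\cite[\S~2.4]{KlaSch}. We prove it by a variance computation of the kind that is customary in design theory.

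\begin{lemma}
\label{lem:variance}
Let $\xi$ be the permutation character of a transitive action of $\GL(n,q)$ on~$\Omega$. Then $Y$ is transitive on $\Omega$ if and only if $S(\chi)=0$ for every nontrivial irreducible character $\chi\le\xi$.
\end{lemma}
\begin{proof}
For $u,v\in\Omega$, let $N(u,v)$ be the number of $y\in Y$ with $yu=v$. These numbers have mean $\abs{Y}/\abs{\Omega}$. The sum of their squares counts the triples $(x,y,u)\in Y\times Y\times\Omega$ with $xu=yu$, and so equals $S(\xi)$. As the trivial character occurs once in $\xi$, we obtain
\[
\sum_{u,v\in\Omega}\bigg(N(u,v)-\frac{\abs{Y}}{\abs{\Omega}}\bigg)^2=S(\xi)-\abs{Y}^2=\sum_{\chi}\langle\xi,\chi\rangle\,S(\chi),
\]
where $\chi$ runs through the nontrivial irreducible characters. It remains to note that $S(\chi)=\tr(T^*T)\ge0$, where $T$ is the image of $\sum_{y\in Y}y$ in a unitary representation affording $\chi$.
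\end{proof}

\section{Transitive sets and designs}
\label{sec:designs}

Let $\alpha=(\rho,\Ic)$, where $\rho=(\rho_1,\dots,\rho_k)$ is a composition of $n$ with positive parts and $\Ic\subseteq\{1,\dots,k\}$. (Some such pairs are excluded in~\cite{ErnSch} when $q=2$, but we need not exclude any.) An \emph{$\alpha$-flag} is a $\rho$-flag $(V_i)$ together with an ordered basis of $V_i/V_{i-1}$ for each $i\in\Ic$. We put $\type(\alpha)=(\sigma,\tau)$, where the partition $\sigma$ lists the $\rho_i$ with $i\in\Ic$ and the partition $\tau$ lists the others. For $\ulambda\in\Lambda_n$ we put $\type(\ulambda)=(\kappa,\ulambda(1))$, where each $f\ne1$ contributes $\abs{\ulambda(f)}$ parts equal to $\deg f$ to the partition $\kappa$.

We say that $\kappa$ \emph{refines} $\sigma$ if, for some $e\ge0$, the parts of $\sigma$ can be split into those of $(\kappa,1^e)$, the partition $\kappa$ with $e$ ones appended. For pairs of partitions of total size $n$, we write
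\[
(\sigma,\tau)\preceq(\kappa,\lambda)\quad\text{if $\kappa$ refines $\sigma$ and $\tau\unlhd\lambda$}.
\]
The greatest pair is $(\varnothing,(n))$, and $\type(\ulambda)\prec(\varnothing,(n))$ just says that $\chi^{\ulambda}$ is nontrivial.

\begin{theorem}[{\cite[Theorem~3.2]{ErnSch}}]
\label{thm:designs}
A nonempty subset of $\GL(n,q)$ is transitive on $\alpha$-flags if and only if its dual distribution satisfies
\[
a'_{\ulambda}=0\quad\text{whenever}\quad\type(\alpha)\preceq\type(\ulambda)\prec(\varnothing,(n)).
\]
\end{theorem}

Its main consequence is the following extension of Theorem~\ref{thm:main}.

\begin{corollary}[{\cite[Corollaries~3.3 and~3.7]{ErnSch}}]
\label{cor:general}
If $\type(\alpha)\preceq\type(\beta)$, then every subset of $\GL(n,q)$ that is transitive on $\alpha$-flags is transitive on $\beta$-flags.
\end{corollary}

We turn to the proofs. The stabiliser of a $\rho$-flag acts through its diagonal blocks on the possible choices of bases, and $\GL(m,q)$ acts regularly on the ordered bases of~$\FF_q^m$. Hence $\GL(n,q)$ is transitive on $\alpha$-flags, with permutation character
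\begin{equation}
\label{eqn:perm}
\xi_\alpha=R_\sigma h_\tau,\quad\text{where $(\sigma,\tau)=\type(\alpha)$}.
\end{equation}
The lemmas of Section~\ref{sec:flags} allow us to compare these characters without decomposing them.

\begin{lemma}
\label{lem:monotone}
If $(\sigma,\tau)\preceq(\kappa,\lambda)$, then $R_\kappa h_\lambda\le R_\sigma h_\tau$.
\end{lemma}
\begin{proof}
Put $e=\abs{\sigma}-\abs{\kappa}=\abs{\lambda}-\abs{\tau}$. We show that
\[
R_\kappa h_\lambda\le R_\kappa h_1^e\,h_\tau\le R_\sigma h_\tau.
\]
For $a>b$, Lemma~\ref{lem:incidence} embeds the permutation module on the $a$-spaces of $\FF_q^{a+b}$ into the one on the $(a-1)$-spaces, so that $h_ah_b\le h_{a-1}h_{b+1}$. The partial sums of $\lambda$ increase strictly until they reach $\abs{\lambda}$, so $\tau\unlhd\lambda$ implies $(\tau,1^e)\unlhd\lambda$. Lemma~\ref{lem:transfers} now gives $h_\lambda\le h_\tau h_1^e$, and the first inequality follows.

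Since $\kappa$ refines $\sigma$, the factors of $R_\kappa h_1^e$ can be grouped so that the product of the $i$-th group is a character of $\GL(\sigma_i,q)$. By~\eqref{eqn:perm} this is the character of a transitive action, and so it is at most the regular character $R_{\sigma_i}$. This gives the second inequality.
\end{proof}

Corollary~\ref{cor:general} already follows from~\eqref{eqn:perm} and Lemmas~\ref{lem:variance} and~\ref{lem:monotone}, without any use of Green's labelling. We finish by proving the theorem itself.

\begin{proof}[Proof of Theorem~\ref{thm:designs}]
Let $\type(\alpha)=(\sigma,\tau)$ and let $\ulambda\in\Lambda_n$ have type $(\kappa,\lambda)$. By Lemma~\ref{lem:variance} and~\eqref{eqn:perm}, it is enough to show that
\[
\chi^{\ulambda}\le R_\sigma h_\tau\quad\Leftrightarrow\quad(\sigma,\tau)\preceq(\kappa,\lambda).
\]
If $(\sigma,\tau)\preceq(\kappa,\lambda)$, then
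\[
\chi^{\ulambda}\le h_\lambda\prod_{f\ne1}\gamma_f^{\abs{\ulambda(f)}}\le h_\lambda R_\kappa\le R_\sigma h_\tau.
\]
Here the first inequality comes from (G1), (G3), and~\eqref{eqn:triangular}, the second from $\gamma_f\le R_{\deg f}$, and the third from Lemma~\ref{lem:monotone}.

Conversely, suppose that $\chi^{\ulambda}\le R_\sigma h_\tau$. By (G1) and (G3), each irreducible constituent of each $R_{\sigma_i}$ occurs in a product of characters $\gamma_f$. Hence there are nonnegative integers~$m_f$ such that
\[
\chi^{\ulambda}\le h_\tau\prod_f\gamma_f^{m_f}=h_{(\tau,1^{m_1})}\prod_{f\ne1}\gamma_f^{m_f}
\]
and such that the parts of $\sigma$ split into $m_f$ parts equal to $\deg f$, as $f$ runs through~$\Phi$. Expand the factors on the right by~\eqref{eqn:triangular} and (G1). By (G3) all resulting products are irreducible, so $\chi^{\ulambda}$ is one of them. Comparing labels, we find that $\lambda\unrhd(\tau,1^{m_1})\unrhd\tau$ and that $\abs{\ulambda(f)}=m_f$ for all $f\ne1$. The latter shows that the parts of $\sigma$ split into those of $(\kappa,1^{m_1})$. Therefore $(\sigma,\tau)\preceq(\kappa,\lambda)$.
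\end{proof}

\end{document}
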